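\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title[The stability threshold]{The stability threshold for rational mappings from spheres to hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Angelo and Lebl proved that, if $A,B\ge 2$ and $A+B\ge 4n^2-2n$, then $S^{2n-1}$ admits rational
mappings of arbitrarily large degree, with image in no hyperplane, to the hyperquadric with signature
pair $(A,B)$. We prove that the optimal threshold in their theorem is $\frac32 n^{5/3}+O(n)$.
We also determine asymptotically, for each $B$, the value of $A$ at which such mappings begin to exist.
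For $n=2$ we settle the two signature pairs they left open, and we find that the threshold is $6$.

\medskip

\noindent
{\bf AMS Classification Numbers}: 32H35, 32V30, 15B57, 14N07.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which hyperquadrics receive a rational mapping from the unit sphere whose image lies in no
hyperplane, and when the degrees of these mappings are bounded. We first translate the question into the
language of Hermitian forms.

A real-valued bihomogeneous polynomial $p$ on ${\bf C}^{n+1}$ can be written as
$\sum_{j\le A}|G_j|^2-\sum_{A<j\le A+B}|G_j|^2$, where the $G_j$ are linearly independent homogeneous holomorphic
polynomials. Its {\it signature pair} is ${\bf s}(p)=(A,B)$, its {\it rank} is ${\bf r}(p)=A+B$, and its
{\it projective degree} is the degree of the rational map $G:{\bf P}^n\to{\bf P}^{A+B-1}$ in lowest terms.
Throughout the paper $n\ge 2$ and
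$$ r=||z||^2-|z_{n+1}|^2, \qquad ||z||^2=\sum_{j=1}^n|z_j|^2. $$
Let $HQ(A,B)\subset{\bf P}^{A+B-1}$ be the zero set of the standard Hermitian form with signature pair $(A,B)$.
Then $G$, where it is defined, sends $S^{2n-1}$ into $HQ(A,B)$ exactly when $r$ divides $p$.

We call $(A,B)$ {\it attained} if it is the signature pair of a nonzero multiple of $r$, and {\it unbounded} if
there are such multiples of arbitrarily large projective degree. Both notions are symmetric in $A$ and $B$.
An attained pair has $A,B\ge1$. A pair with $A=1$ or $B=1$ is never unbounded, by the degree estimates
for sphere maps in [F] and [DL1].

Let $M(n)$ be the least $M$ such that every pair of positive integers with $A+B\ge M$ is attained, and is
unbounded when $A,B\ge2$. The stability theorem of D'Angelo and Lebl [DL2, Theorem 8.2] says that
$M(n)\le 4n^2-2n$. Our main result, Theorem 6.2, says that
$$ M(n)=\tfrac32\,n^{5/3}+O(n). \eqno (1) $$

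Theorem 6.1 locates the whole boundary of the stable region. Given $B$, put $\ell=\lceil B/n\rceil$ and
$$ \kappa(B)=\min\Big\{B-(\ell-1)n,\ \tfrac32\,(2\ell-1)^{1/3}\big(n-B/\ell\big)^{2/3}\Big\}. \eqno (2) $$
For $B\ge2$ the pair $(A,B)$ is unbounded when $A\ge n\kappa(B)+Cn^{3/2}$. It is not even attained when
$A\le(1-\varepsilon)n\kappa(B)-C_\varepsilon n^{3/2}$. The constants depend on neither $n$ nor $B$.

For $n=2$, Theorem 7.1 of [DL2] decides which pairs are unbounded, apart from $(3,2)$ and $(2,3)$.
Theorem 5.1 shows that these two are not, and hence $M(2)=6$. We do not determine $M(n)$ exactly
for $n\ge3$, we do not compute the constant in (1), and we do not classify the pairs lying between the two bounds of
Theorem 6.1.

We next describe related work. Grundmeier, Lebl and Vivas [GLV] proved a stability theorem in which the
source is a hyperquadric. For sphere targets, Huang, Ji and Yin [HJY] constructed examples and conjectured the
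exact set of missing target dimensions, which ends near $\sqrt2\,n^{3/2}$. A recent preprint of Wang, Yue and Zhou [WYZ]
gives a proof of that conjecture. Gao and Ng [GN] found gaps in the possible ranks of multiples of a Hermitian
form of any signature. Their gaps show that $M(n)\ge(1-o(1))n^{3/2}$. This inequality and the quadratic bound
of [DL2] are the best earlier estimates for $M(n)$ that we have found in the literature. By (1), neither has the correct
order. The mappings in [DL2] are monomial, and Example 2.1 shows that monomial mappings cannot give a subquadratic
threshold.

The proofs concern the linear syzygies of $k$ polynomials. There are at most $\binom k2$ independent ones; this
consequence of Macaulay's estimate was applied to CR geometry by Grundmeier and Halfpap [GH]. Related quadratic
bounds, due to Meshulam and \v Semrl and to de Seguins Pazzis, hold for locally linearly dependent operators; see
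[S]. In Section 4 we show that at most about $b(2b-1)^{-1/2}(2k/3)^{3/2}$ syzygies can have independent
coefficients on $b$ given polynomials among the $k$. The examples of Section 3 match this estimate when $b$ is small
compared with $k$.

\section{Signature pairs of products}

Let $q\ne0$ be real-valued and bihomogeneous, with ${\bf s}(q)=(a,b)$, and put $k=a+b$. After multiplying by
$|z_1|^2$ we may assume that $q$ has positive degree. Put $W={\bf C}^{n+1}$ and $E={\bf C}^k$. Then $q$ is the
pullback of a nondegenerate Hermitian form on $E$ by a homogeneous polynomial map $f:W\to E$ with linearly
independent components. We give $W$ the form $r$, and we fix orthogonal decompositions $E=E_+\oplus E_-$ and
$W=W_+\oplus W_-$ into positive and negative subspaces.

Let $S\subset E\otimes W$ be the span of the vectors $f(z)\otimes z$, and put $Y=(E\otimes W)/S$. Square brackets
denote images in $Y$. The dual of $Y$ is the space of {\it linear syzygies} of $f$, that is, of relations
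$\sum l_if_i=0$ with $l_i$ linear. Put $T_z=df_z(W)$. By Euler's identity $f(z)\in T_z$. Differentiating
$[f(z)\otimes z]=0$ shows, for every $z$, that
$$ R_z:=[f(z)\otimes W]=[T_z\otimes z]. \eqno (3) $$
The dimension of $U$ {\it modulo} $V$ will mean $\dim (U+V)/V$.

\begin{lemma} We have $\dim Y\le\binom k2$. If ${\bf s}(rq)=(A,B)$, then
$$ A\ge an+b-\dim Y, \eqno (4.1) $$
$$ a+bn\ \ge\ B\ \ge\ a+bn-\dim[E\otimes W_-+E_-\otimes W], \eqno (4.2) $$
$$ B\ge bn-\dim[E_-\otimes W]. \eqno (4.3) $$
\end{lemma}

\begin{proof} Choose $z^1,\dots,z^k$ so that the $f(z^l)$ form a basis of $E$. Then $Y=\sum R_{z^l}$.
By (3), $R_{z^l}\subset[E\otimes z^l]$. For $i\le l$ the class $[f(z^i)\otimes z^l]$ lies in
$\sum_{j<l}R_{z^j}$. Thus $R_{z^l}$ adds at most $k-l$ dimensions, and $\dim Y\le\binom k2$.

The tensor product form on $E\otimes W$ has signature pair $(an+b,a+bn)$, and its value at $f(z)\otimes z$ is
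$rq$. Hence $(A,B)$ is the signature pair of its restriction to $S$. A definite subspace $U$ meets $S$ in
dimension $\dim U-\dim[U]$. The lower bounds follow by taking for $U$ the spaces
$E_+\otimes W_++E_-\otimes W_-$, $E_+\otimes W_-+E_-\otimes W_+$, and $E_-\otimes W_+$. \end{proof}

For constructions we need an exact formula, which we state for $||z||^2$. Let $V$ be the space of linear
forms on ${\bf C}^n$, with $z_1,\dots,z_n$ orthonormal.

\begin{lemma} Let $F$ be a space of homogeneous polynomials of one degree on ${\bf C}^n$, with a nondegenerate
Hermitian form of signature pair $(a,b)$. Put $q=\sum\pm|f_i|^2$, where the $f_i$ form an orthogonal basis
with squared lengths $\pm1$. Suppose that the form on $F\otimes V$, restricted to the linear syzygies,
has $s_+$ positive, $s_-$ negative, and $s_0$ zero eigenvalues. Then
$$ {\bf s}(||z||^2q)=(an-s_+-s_0,\ bn-s_--s_0). $$
\end{lemma}

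\begin{proof} Argue as above, with ${\bf C}^n$ in place of $W$. The form on $F\otimes V$ is dual to the form on
$E\otimes{\bf C}^n$, so the space of syzygies has the same inertia as $S^\perp$. The total space has signature pair
$(an,bn)$. It is the orthogonal sum of a maximal nondegenerate subspace of $S$, a maximal nondegenerate subspace of
$S^\perp$, and $s_0$ hyperbolic planes. \end{proof}

Inequality (4.1) says nothing when $k$ is large, and the rank of a product can collapse [DL2]. The next result
excludes such collapse in the range we need. The use of orthogonal pairs of subspaces is in the spirit of [GN], and
sharp rank estimates for multiples of $r^\mu$ appear in [AL].

\begin{proposition} Let $n$ be sufficiently large. If ${\bf r}(rq)\le n^2/15$, then $k={\bf r}(q)<n/10$, and
${\bf r}(rq)\ge kn-k^2\ge\frac9{10}kn$. \end{proposition}

\begin{proof} The second assertion follows from the first and Lemma 2.1. Put $m=n+1$ and
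$h=\lfloor m/10\rfloor$, and suppose that $k\ge h$. We polarize and change a sign so that $r(z,w)=z\cdot w$.
The rank of a polynomial in $(z,w)$ is the least number of products $g(z)g'(w)$ of which it is the sum. It does not
increase when we restrict to a product of affine subspaces or take a bihomogeneous part.

Let $\mathcal O_i$ be the irreducible variety of pairs of linearly independent $i$-tuples $(z^\alpha)$, $(w^\beta)$
with $z^\alpha\cdot w^\beta=0$ for all $\alpha,\beta$. Let $i$ be the largest integer in $[0,h]$ such that
$\det q(z^\alpha,w^\beta)$ does not vanish identically on $\mathcal O_i$. Fix a point where it is not zero.
Let $U$ be the annihilator of the $w^\beta$ and $U'$ the annihilator of the $z^\alpha$. On $U\times U'$ the form $r$ has
rank $m-2i$.

Suppose that $i=h$. For $v\in U$ and $v'\in U'$ we have
$$ \partial_v\partial_{v'}(rq)(z^\alpha,w^\beta)=q(z^\alpha,w^\beta)\ v\cdot v'. $$
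Hence ${\bf r}(rq)\ge h(m-2h)>n^2/15$, a contradiction.

Thus $i<h$. Let $(Q_{\beta\alpha})$ be the inverse of the matrix $(q(z^\alpha,w^\beta))$, and put
$q_0=\sum q(z,w^\beta)Q_{\beta\alpha}q(z^\alpha,w)$, of rank at most $i$. By the maximality of $i$, the Schur
complement $q-q_0$ vanishes on the irreducible quadric $r=0$ in $U\times U'$.
Suppose that it does not vanish identically on $U\times U'$. Then $rq-rq_0=r^\mu q_1$ there, where $\mu\ge2$ and
$q_1(z,w)\ne0$ at some point with $z\cdot w=0$. Let $v\in U$ and $v'\in U'$ satisfy $v\cdot w=z\cdot v'=0$. The part
of $(r^\mu q_1)(z+v,w+v')$ of bidegree $(\mu,\mu)$ in $(v,v')$ is $q_1(z,w)(v\cdot v')^\mu$, and $v\cdot v'$ has rank
at least $m-2i-2$. Hence ${\bf r}(rq)\ge\binom{m-2i-1}2-im>n^2/15$, again a contradiction.

Therefore $q$ has rank at most $i$ on $U\times U'$. By continuity this holds at every point of $\mathcal O_i$.
Since $k>i$, there are $\xi^0,\dots,\xi^i$ and $\eta^0,\dots,\eta^i$ with $\det q(\xi^\alpha,\eta^\beta)\ne0$. Since
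$m\ge3i+1$, we can choose $i$ independent $w^\beta$ annihilating the $\xi$'s, and then $i$ independent $z^\alpha$
annihilating the $\eta$'s and the $w$'s. For this point of $\mathcal O_i$ the rank on $U\times U'$ exceeds $i$.
This contradiction gives $k<h$. \end{proof}

\begin{example} Suppose that $q$ is a polynomial with $k$ terms in the variables $x_j=|z_j|^2$, and that
${\bf s}(rq)=(A,\lfloor n/2\rfloor)$. If $q$ has no negative term, then $k\ge\lfloor n/2\rfloor$ by (4.2).
If $x^\alpha$ has a negative coefficient, then each other term of $q$ divides at most one of
$x^\alpha x_1,\dots,x^\alpha x_n$, and so $\lfloor n/2\rfloor\ge n-k+1$. In both cases Proposition 2.1 gives
${\bf r}(rq)>n^2/15$ for large $n$. \end{example}

\section{Constructions}

We first show how to move from one attained pair to another. The operations are the direct sum used in [DL2]
and D'Angelo's tensor product on a subspace [D]. For sphere targets compare [DL1] and [HJY].

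\begin{lemma} Suppose that $(A,B)$ is attained. Then the following hold:
\begin{itemize}
\item[(i)] $(A+n,B+1)$ is unbounded.
\item[(ii)] $(A+kn-\binom k2,B+\beta)$ is attained for $1\le k\le n+1$ and $0\le\beta\le k$. In particular
$(A+n,B)$ is attained, and by symmetry so is $(A,B+n)$.
\item[(iii)] $(A+kn-u,B+\beta)$ is attained for $0\le u\le n$, $k\ge\sqrt{6u}+3$, and $0\le\beta\le k$.
\end{itemize}
\end{lemma}

\begin{proof} Set $z_{n+1}=1$, and let $p$ be a multiple of $r$ with ${\bf s}(p)=(A,B)$. Put
$p'=r(1+\sum_{i<k}c_i|z_i|^2)$, where $\beta'$ of the $c_i$ equal $2$ and the rest equal $1$. Here
$0\le\beta'\le k-1$. Then $p'+1$ is a combination of squared moduli of nonconstant monomials, with $kn-\binom k2$
positive and $\beta'$ negative coefficients. Consider $p+\frac12|g|^2p'$.

If $g$ is a component $G_j$ of $p$ of largest degree, then every nonzero combination of the products $gz^\alpha$,
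$\alpha\ne0$, has larger degree than all the $G_j$. The signature pair therefore increases by
$(kn-\binom k2,\beta')$. If $g=z_1^N$ with $N$ large, it increases by $(kn-\binom k2,\beta'+1)$. This proves (ii).
In the second case with $k=1$, the ratio $z_1^N/G_1$ of two components has degree tending to infinity with $N$.
This proves (i).

By Gauss's theorem on triangular numbers, $u=\binom{k_1}2+\binom{k_2}2+\binom{k_3}2$ with $k_i\ge1$. Then
$\sum(k_i-1)^2\le2u$, so $\sum k_i\le\sqrt{6u}+3$. To obtain (iii), apply (ii) with $k_1,k_2,k_3$, and then
$k-\sum k_i$ times with $1$. \end{proof}

\begin{corollary} Suppose that $(A_0,B_0)$ is attained and $B>B_0$. Let $u\in[0,n)$ be the residue of $A_0-A$ modulo
$n$. If $A\ge A_0+n\max\{B-B_0,\sqrt{6u}+4\}$, then $(A,B)$ is unbounded. \end{corollary}

\begin{proof} Write $A=A_0+(k+1)n-u$. Apply (iii) with $\beta=B-B_0-1$, and then (i). \end{proof}

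The next family is not diagonal, and it is responsible for the exponent $\frac53$. Each of $x$ components of the
multiplier removes $y$ negative eigenvalues from the product.

\begin{proposition} Let $b\ge1$ and $h\ge2$, and put $y=bh$. There is an integer $\sigma\in[0,by]$, depending only on
$b$ and $h$, with the following property. For $x\ge0$ with $(x+b)h\le n$, put
$$ k=x+yh-\binom h2+h, \qquad B_0=bn+h-\sigma-xy. \eqno (5) $$
Then $(A_0,B_0)$ is attained for some $A_0\le kn$. If $b=1$, then moreover
$$ A_0=(k-1)n-\frac{y^3}3-\frac{y^2}2+O(y), \eqno (6) $$
and $(A_0-\alpha-\beta,B_0+\beta)$ is attained whenever $\alpha,\beta\ge0$ and $\alpha+\beta\le xy$.
\end{proposition}

\begin{proof} Among $z_1,\dots,z_n$ select distinct variables $u_j$ and $\zeta_{il}$, for $j\le y$, $i\le x$, and $l\le h$.
Let $F_0$ be the span of the $yh-\binom h2$ monomials $u_lu_j$ with $l\le h$ and $j\le y$. For $0\le c<b$ and
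$g\in F_0$, let $e_c(g)$ be the sum over $l\le h$ of the coefficients of $u_lu_{l+ch}$ in $g$. We give $F_0$ the form
$$ |g|_0^2-(h+1)\sum_c|e_c(g)|^2, $$
where $|\cdot|_0$ makes the monomials orthonormal. The $e_c$ involve disjoint sets of $h$ monomials. Hence this form is
nondegenerate and has $b$ negative eigenvalues. Given positive numbers $\theta_{il}$, put
$$ w_i=\sum_{l\le h}\sqrt{\theta_{il}}\ \zeta_{il}u_l. $$
Let $F$ be the span of $F_0$ and the $w_i$. We declare the $w_i$ to be orthonormal and orthogonal to $F_0$, and we
let $q_0$ be the polynomial associated with $F$ in Lemma 2.2.

To find the linear syzygies of $F$, grade them by the degree in each row $\zeta_i$ and by the degree in the unused variables.
No syzygy involves an unused variable or has degree two in one row. None involves two rows, because the $w_i$ are
irreducible and not proportional. Those of degree one in the row $\zeta_i$ have the basis
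$$ \gamma_{ij}=w_i\otimes u_j-\sum_{l\le h}\sqrt{\theta_{il}}\ (u_lu_j)\otimes\zeta_{il}, \qquad j\le y. $$
Those of degree zero form a subspace $K_0$ of $F_0\otimes{\rm span}(u_j)$, orthogonal to all $\gamma_{ij}$. Let
$\sigma$ be the number of nonpositive eigenvalues on $K_0$. Then $\sigma\le by$.

For $l\le h$ we have $e_c(u_lu_j)=1$ if $j=l+ch$, and $e_c(u_lu_j)=0$ otherwise. It follows that the $\gamma_{ij}$ are
mutually orthogonal, with squared lengths
$$ 1+\sum_{l\le h}\theta_{il}-(h+1)\theta_{i,l(j)}, \qquad l(j)\equiv j\pmod h. \eqno (7) $$
When all $\theta_{il}=2$, these lengths are negative. When all $\theta_{il}=1$, they vanish. The linear part of (7),
as a map of ${\bf R}^h$, has eigenvalues $-1$ and $-h-1$ and so is invertible. When $b=1$ we can therefore give each of the
$xy$ lengths any prescribed sign, including zero.

Now put $\psi=\sum_{l\le h}|u_l|^2$ and $q=q_0+\lambda|z_{n+1}|^2\psi$. Then
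$$ rq=||z||^2q_0+|z_{n+1}|^2\big(\lambda||z||^2\psi-q_0\big)-\lambda|z_{n+1}|^4\psi, $$
and the signature pairs of the three terms add. The space $F$ lies in the span of the monomials $u_lz_j$ with $l\le h$.
For large $\lambda$ the middle term therefore has signature pair $(hn-\binom h2,0)$. The last term has signature pair
$(0,h)$. By Lemma 2.2,
$$ {\bf s}(rq)=\Big((k-b)n-\binom h2-s_+-s_0,\ \ bn+h-s_--s_0\Big). $$
Making all $\gamma_{ij}$ negative gives $(A_0,B_0)$. If $b=1$, then
$\dim K_0=y\binom{y+1}2-\binom{y+2}3=(y^3-y)/3$, and at most $y$ eigenvalues on $K_0$ are negative. This gives (6).
For the last assertion, make $\alpha$ of the $\gamma_{ij}$ null, $\beta$ positive, and the rest negative. \end{proof}

\section{Linear syzygies}

We return to the notation of Section 2 and estimate the dimensions in (4.2) and (4.3). Hermitian forms play no role
in this section, and the constants depend on neither $\dim W$ nor the degree of $f$. Put
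$$ \tau=(2k/3)^{3/2}=\max_{y\ge0}\,(yk-y^3/2). $$
A {\it generic} choice is one made outside a proper algebraic subset, which may depend on earlier choices.

For generic $\zeta^1,\zeta^2,\dots\in W$ put $C_j=T_{\zeta^1}+\dots+T_{\zeta^j}$, $c_j=\dim C_j$, and $d_j=c_j-c_{j-1}$,
where $c_0=0$. By Terracini's lemma the $c_j$ are the dimensions of the secant cones of $f(W)$; see [Z] for this
classical setting. The $d_j$ are nonincreasing and their sum is $k$, so $d_j\le k/j$. By semicontinuity, for
{\it every} $z$,
$$ T_z \text{ has dimension at most } d_{u+1} \text{ modulo } C_u. \eqno (8) $$
Put $P_z=\{v\in W:[f(z)\otimes v]=0\}$. By (3) its codimension is at most $d_1$. Near a generic point the $P_z$ form a
vector bundle. Differentiating $[f(z)\otimes v(z)]=0$ for a section $v$ shows, for generic $z$, that
$$ [T_z\otimes P_z]\subset R_z. \eqno (9) $$

The first lemma writes a generic vector as a sum of values of $f$ at points of small linear subspaces. By (3), the
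corresponding spaces $R_z$ will then have a small sum.

\begin{lemma} Let $j\ge0$, let $\zeta^1,\dots,\zeta^j$ be generic, and let $0=\Lambda_0\subset\Lambda_1\subset\cdots$
be a generic complete flag in $W$. A generic $e\in E$ can be written as
$$ e=e'+\sum_{l>j}f(z^l), \qquad z^l\in\Lambda_{d_l}, \eqno (10) $$
with $e'\in C_j$. It can also be written in the form (10) with $e'=f(z^1)+\dots+f(z^j)$, where $(z^1,\dots,z^j)$ lies
in any prescribed nonempty Zariski open subset of $W^j$. \end{lemma}

\begin{proof} Choose further generic points $\zeta^l$. Suppose that $l>j$ and $d_l>0$. Let $f_l:W\to E/C_{l-1}$ be induced by
$f$. The closure $X_l$ of its image is irreducible of dimension $d_l$. By Euler's identity a generic $z$ is not in the
kernel of $(df_l)_z$. Hence some subspace of dimension $d_l$ contains $z$ and is complementary to that kernel. It
follows that the generic subspace $\Lambda_{d_l}$ dominates $X_l$.

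Now $f_l(\zeta^l)$ is a generic point of $X_l$, with tangent space $C_l/C_{l-1}$. By generic smoothness it has a
preimage $\xi^l\in\Lambda_{d_l}$ with $df_{\xi^l}(\Lambda_{d_l})+C_{l-1}=C_l$. Therefore
$C_j+\sum_{l>j}df_{\xi^l}(\Lambda_{d_l})=E$. Thus summing the values of $f$ defines dominant maps
$\prod_{l>j}\Lambda_{d_l}\to E/C_j$ and $W^j\times\prod_{l>j}\Lambda_{d_l}\to E$. \end{proof}

\begin{proposition} For each $\varepsilon>0$ there is a constant $K_\varepsilon$ such that every subspace
$E'\subset E$ of dimension $b\ge1$ satisfies
$$ \dim[E'\otimes W]\le(1+\varepsilon)\frac b{\sqrt{2b-1}}\ \tau+K_\varepsilon bk. $$
\end{proposition}

\begin{proof} Let $t$ be the largest value of the left side; it is the value at a generic $E'$. Fix an integer
$N\ge2$. Put $u=N^4$, $C=C_u$, $c=c_u$, and $L=\lfloor N^2\sqrt{k/b}\rfloor$.

Let $\Lambda$ be spanned by new generic points $z^1,\dots,z^j$ and at least $d_{j+1}$ further generic points, and let
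$P\subset\bigcap_{l\le j}P_{z^l}$. We claim that, for generic $E'$, the dimension of $[E'\otimes P]$ modulo
$[C\otimes\Lambda]$ is at most
$$ (j+bL)d_{u+1}+kd_{L+1}\le jcN^{-4}+2\sqrt b\,k^{3/2}N^{-2}. \eqno (11) $$
Use the further points to span $\Lambda_{d_{j+1}}$, and write each of $b$ generic vectors spanning $E'$ in the form (10), with
$e'\in\sum_{l\le j}T_{z^l}$. By (9), $[e'\otimes P]\subset\sum_{l\le j}R_{z^l}$. Apart from $z^1,\dots,z^j$, the $b$
expressions contain at most $bL$ points with index $l\le L$. All these points lie in $\Lambda$. By (3) and (8), each of the
corresponding spaces $R_z$ has dimension at most $d_{u+1}$ modulo $[C\otimes\Lambda]$. For the remaining points
$R_z\subset[E\otimes\Lambda_{d_{L+1}}]$. The claim follows.

Let $s_i=\dim[C\otimes\Lambda]$ when $\Lambda$ is spanned by $i$ generic points. This sequence is concave, with
$s_0=0$ and $s_1\le c$. Hence $\phi(i)=s_i-i(s_{i+1}-s_i)$ is nonnegative and nondecreasing, and
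$$ \sum_{i\ge1}\frac{\phi(i)}{i(i+1)}=\sum_{i\ge1}\Big(\frac{s_i}i-\frac{s_{i+1}}{i+1}\Big)\le c. \eqno (12) $$

For $h\ge0$ put $j=(N-1)h$ and $i=i_h=h+\lceil d_{j+1}/(N-1)\rceil$. Take $N$ groups of $i$ generic points, and mark
$h$ points in each group. Let $P$ be the intersection of the $P_z$ over all marked points. Its codimension is at
most $Nhc$. Let $\Lambda^g$ be the span of all groups except the $g$-th, and put $Y_g=[C\otimes\Lambda^g]$. The claim
applies to each $\Lambda^g$.

Let $Y'=\sum Y_g$, of dimension $s_{Ni}$. The natural map $Y'\to\bigoplus Y'/Y_g$ is onto, because the part of $Y'$
coming from the $g$-th group maps onto the $g$-th summand and to zero in the others. By concavity,
$$ \dim\bigcap Y_g=s_{Ni}-N(s_{Ni}-s_{(N-1)i})\le\phi(Ni). $$
The dimension of $[E'\otimes P]$ exceeds this number by at most $N$ times (11), and $t\le bNhc+\dim[E'\otimes P]$.
With $b'=b+N^{-3}$ we obtain
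$$ t':=t-2\sqrt b\,k^{3/2}/N\le b'Nch+\phi(Ni_h). \eqno (13) $$

Put $H=\lfloor t'/(b'Nc)\rfloor$ and assume for now that $H>u+1$. By (13), $\phi(Ni_h)\ge b'Nc(H-h)$. Since $\phi$ is
nondecreasing, $\phi(i)$ is at least $b'Nc$ times the number of $h\in[0,H)$ with $Ni_h\le i$. Inserting this in (12)
gives $\sum_{h<H}1/i_h\le1/b$. For $h>u$ we bound $(N-1)d_{(N-1)h+1}$ by the sum of the preceding $N-1$ terms $d_l$,
all of which have $l>u$. The Cauchy--Schwarz inequality then yields
$$ b(H-u-1)^2\le\sum_{u<h<H}i_h\le\frac{H(H+1)}2+\frac{k-c}{(N-1)^2}. $$
Since $b-\frac12\ge\frac12$, it follows that
$$ H\le\frac1{N-1}\sqrt{\frac{2(k-c)}{2b-1}}+O_N(1), $$
and this also holds when $H\le u+1$. Finally $t'<b'Nc(H+1)$ and $c\sqrt{2(k-c)}\le\tau$. Thus
$$ t\le\frac N{N-1}\ \frac{b'}{\sqrt{2b-1}}\ \tau+\frac{2\sqrt b\,k^{3/2}}N+O_N(bk). $$
We conclude by taking $N$ large in terms of $\varepsilon$. \end{proof}

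To obtain the error term in (1) we need a much finer estimate when $b=1$. Let $\nu$ be the maximum of
$\dim[E\otimes z^0+e\otimes W]$ over $z^0\in W$ and $e\in E$.

\begin{proposition} For each $K>0$ there is a constant $K'$ such that, if $\nu\ge\tau-Kk$, then
$$ \nu\le\tau+K'\sqrt k \qquad\text{and}\qquad \dim Y\le K'k^{3/2}. $$
\end{proposition}

\begin{proof} Implied constants may depend on $K$. Since $\nu\le\dim Y\le\binom k2$, we may assume that $k$ is large. Put
$L=\lceil100\sqrt k\rceil$. We take a generic flag, let $z^0$ span $\Lambda_1$, and take $e$ generic; this choice realizes $\nu$.
We always use the second form of (10).

Let $\omega$ be the codimension of $P_z+P_{z'}$ for generic $z,z'$. For $j\ge1$ generic points we have
$$ \dim[e'\otimes W]\le{\rm codim}\bigcap_{l\le j}P_{z^l}\le jd_1-(j-1)\omega, \eqno (14) $$
because $P_{z^1}\cap P_{z^l}$ has codimension at most $d_1-\omega$ in $P_{z^1}$. We treat the points with $l>j$ as in the
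proof of (11). For all $j,u\ge1$ we obtain
$$ \nu\le k+jd_1-(j-1)\omega+c_ud_{j+1}+Ld_{u+1}+kd_{L+1}. \eqno (15) $$

{\it Step 1.} We show that
$$ d_1\ge k/2, \qquad d_2=O(\sqrt k), \qquad d_{L+1}=O(1). \eqno (16) $$
Take $u=10^4$ and put $\nu'=\nu-k-ud_1-Ld_{u+1}-kd_{L+1}$. Since $d_j\le k/j$ and $\tau>0.54k^{3/2}$, we have
$\nu'\ge k^{3/2}/2$. By (15), $c_ud_{u+i+1}\ge\nu'-id_1$. Let $\Sigma$ be the sum of the $d_{u+i+1}$ over
$0\le i<\nu'/d_1$. Then
$$ \nu'^2\le2d_1c_u\Sigma, \qquad d_1\le c_u, \qquad c_u+\Sigma\le k. $$
It follows that $d_1\ge k/2$ and $\nu'\le\tau$. In particular the indices occurring in $\Sigma$ are at most $L/2$, so
$c_u+\Sigma\le k-\frac L2d_{L+1}$. Also $d_1\le c_u-d_2-(u-2)d_{u+1}$. Thus $d_1+c_u+2\Sigma\le2k-X$, where
$$ X=d_2+(u-2)d_{u+1}+Ld_{L+1}. $$
By the inequality of the arithmetic and geometric means,
$\nu'\le((2k-X)/3)^{3/2}\le\tau-\frac14\sqrt k\,X$. The hypothesis now gives
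$\frac14\sqrt k\,X\le Ld_{u+1}+kd_{L+1}+O(k)$. Hence $\frac14\sqrt k\,d_2+24kd_{L+1}=O(k)$, and (16) holds.
With $u=1$, inequality (15) becomes
$$ \nu\le(j+d_{j+1})d_1-(j-1)\omega+O(k). \eqno (17) $$

{\it Step 2.} We compare the $d_l$ with a staircase. Put
$$ y=\min_{j\ge1}\big(j+\max\{d_{j+1},1\}\big). $$
Then $y=O(\sqrt k)$ by (16). Put $\epsilon_l=d_l-(y-l+1)$ for $2\le l<y$, and $\epsilon_l=d_l$ for $l\ge y$. These
numbers are nonnegative, and their sum $\Delta$ satisfies
$$ d_1+\Delta=k-\binom y2+1. \eqno (18) $$
By (17) and (18), $\tau-Kk\le\nu\le yd_1+O(k)\le\tau-y\Delta+O(k)$. Therefore
$$ y\ge\sqrt k/2, \qquad \Delta=O(\sqrt k), \qquad \nu=yd_1+O(k). \eqno (19) $$

{\it Step 3.} We estimate $\omega$ and $\dim Y$. By (19) some $j\in[y/3,2y/3]$ has $\epsilon_{j+1}=O(1)$, so that
$j+d_{j+1}=y+O(1)$. Comparing (17) with (19) gives $\omega=O(\sqrt k)$.

Put $\Gamma=T_{\zeta^1}\cap T_{\zeta^2}$, of dimension $d_1-d_2$. For generic $z$, the spaces $T_z\cap T_{\zeta^1}$ and
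$T_z\cap T_{\zeta^2}$ have dimension $d_1-d_2$ and lie in $T_z\cap C_2$, which has dimension $d_1-d_3$. Hence, for generic and
thus for all $z$,
$$ T_z \text{ has dimension at most } 2d_2-d_3 \text{ modulo } \Gamma. \eqno (20) $$
For $w\in\Gamma$, (9) shows that $[w\otimes W]$ has dimension at most $\omega$ modulo $R_{\zeta^1}+R_{\zeta^2}$. Thus
$\dim[\Gamma\otimes W]\le(\omega+2)d_1$. Since $k$ of the spaces $R_z$ span $Y$, (3) and (20) give
$$ \dim Y\le(\omega+2)d_1+2kd_2=O(k^{3/2}). $$
In the same way, (10) with $j=0$ gives
$$ \nu\le k+(\omega+2)d_1+2Ld_2+kd_{L+1}=\omega d_1+O(k). $$
By (16) and (19) we conclude that $\omega\ge y-O(1)$.

{\it Step 4.} Let $j$ be the largest index at which the minimum defining $y$ occurs, and put $d=y-j\ge1$. We use (10)
for this $j$. The points $z^l$ with $l>j$ lie in $\Lambda_d$. Since $j$ is largest, $\epsilon_l\ge1$ for $j+2\le l\le y$.
Hence
$$ \epsilon_2+\sum_{l>y}d_l\le\Delta-d+1. \eqno (21) $$
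Choose a bounded integer $D\ge2$ with $2d_2\le Dy$. Since $ud_{u+1}\le uy+\Delta$, we can also choose a bounded $u\ge2$
with $d_{u+1}\le2y$. Put
$$ U=E\otimes\Lambda_1+\Gamma\otimes\Lambda_d+C_u\otimes\Lambda_{\min(d,D)}. $$
As $\dim C_u/\Gamma\le ud_2$, we have $\dim U\le k+(d-1)(d_1-d_2)+O(\sqrt k)$.

Consider the dimension of $T_{z^l}\otimes z^l$ modulo $U$. For each of the $d$ indices $j<l\le y$ it is at most
$2d_2-d_3\le d_2+\epsilon_2+1$, by (20). For $l>y$ it is at most $yd_l$. Indeed, it is zero if $d_l\le1$, at most $2y$
by (8) if $2\le d_l\le D$, and at most $Dy$ by (20) if $d_l>D$. Adding, and using (21), we find that
$$ \dim\Big([E\otimes z^0]+\sum_{l>j}R_{z^l}\Big)\le k+(d-1)d_1+y(\Delta-d)+O(\sqrt k). $$
By (14) and Step 3, $\dim[e'\otimes W]\le jd_1-jy+O(\sqrt k)$. Since $j+d=y$, (18) and (19) give
$$ \nu\le k+(y-1)(d_1+\Delta)-y^2+O(\sqrt k)=yk-\frac{y^3}2+O(\sqrt k). $$
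The right side is at most $\tau+O(\sqrt k)$. \end{proof}

\section{Domain dimension two}

Before turning to large $n$, we complete the table following Theorem 7.1 of [DL2]. According to that theorem, for $n=2$
every pair of positive integers with $A+B\ge5$ is attained, and every pair with $A,B\ge2$ and $A+B\ge6$ is unbounded.
The determinant argument below is of the type used for sphere maps in [F]. See [LP] for monomial maps to hyperquadrics.

\begin{theorem} Let $n=2$. Every multiple of $r$ of rank $5$ has projective degree at most $6$. For the signature pairs
$(3,2)$ and $(2,3)$ the largest projective degree is $5$ or $6$. Consequently $M(2)=6$. \end{theorem}

\begin{proof} Polarize so that $r=z\cdot w$, and write the multiple as $G(z)\cdot G^*(w)$. Both maps have five linearly
independent components, and $G^*$ arises from $G$ by conjugating coefficients and changing signs. Let
$\mathcal E_w\subset{\bf C}^5$ be the annihilator of $G(w^\perp)$. On a Zariski open set these spaces form a vector bundle,
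and $G^*(w)\in\mathcal E_w$. For generic $z$, let $\mathcal S_z$ be the span of the $\mathcal E_w$ for $w\in z^\perp$ in that
open set. It annihilates $G(z)$.

We claim that $\dim\mathcal S_z=4$. Otherwise $G^*$, and hence $G$, spans at most three dimensions on a generic projective
line. Thus $\dim\mathcal E_w\ge2$, while $\dim(\mathcal E_w+\mathcal E_{w'})\le3$ for generic $w,w'$. The $\mathcal E_w$
span ${\bf C}^5$, so they are planes, and two generic ones meet in a line. A generic $\mathcal E_{w''}$ meets both
$\mathcal E_w$ and $\mathcal E_{w'}$ but does not lie in their sum. It therefore contains
$\mathcal E_w\cap\mathcal E_{w'}$. This fixed line annihilates all values of $G$, which is impossible.

Fix a generic $w$, a local frame of $\mathcal E$ near $w$, and a vector $\xi$ with $\xi\cdot w\ne0$. For $z\in w^\perp$, the
plane $z^\perp$ is spanned by $w$ and the cross product $v=z\times\xi$. For generic such $z$, the spans of the derivatives
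of the frame at $w$ in the direction $v$ increase strictly with the order until they equal $\mathcal S_z$. Hence four
derivatives, of total order at most $0+1+2+3$, form a basis of $\mathcal S_z$. Their exterior product is proportional to $G(z)$
and is a polynomial of degree at most $6$ in $z\in w^\perp$. Since $w^\perp$ is a generic projective line, $G$ has degree at
most $6$.

The polynomial $x^5+y^5+t^5-5x^3yt+5xy^2t^2$ is divisible by $x+y+t$; it is a homogeneous form of one of D'Angelo's
invariant polynomials [D]. Substituting $x=-|z_3|^2$, $y=|z_1|^2$, $t=|z_2|^2$ gives a multiple of $r$ with signature pair
$(3,2)$ and projective degree $5$. The value of $M(2)$ now follows from the result of [DL2] quoted above. \end{proof}

We do not know whether degree $6$ occurs.

\section{Stability in higher dimensions}

We now combine the constructions with the estimates. Recall $\ell=\lceil B/n\rceil$ and $\kappa(B)$ from (2). Since
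$n-B/\ell<n/\ell$, we have
$$ \kappa(B)\le\tfrac32\Big(\frac{2\ell-1}{\ell^2}\Big)^{1/3}n^{2/3}\le2\,\ell^{-1/3}n^{2/3}. \eqno (22) $$

\begin{theorem} There is a constant $C$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that the following hold
for all $n\ge2$ and $B\ge2$:
\begin{itemize}
\item If $A\ge n\kappa(B)+Cn^{3/2}$, then $(A,B)$ is unbounded.
\item If $A\le(1-\varepsilon)n\kappa(B)-C_\varepsilon n^{3/2}$, then $(A,B)$ is not attained.
\end{itemize}
\end{theorem}

\begin{proof} The pair $(n,1)$ is attained. By Lemma 3.1, so is $(1,(\ell-1)n)$ when $\ell\ge2$. Corollary 3.1 shows that
$(A,B)$ is unbounded whenever
$$ A\ge n+n\max\{B-(\ell-1)n,\ \sqrt{6n}+4\}. \eqno (23) $$
This proves the first item when the minimum in (2) is its first entry, and also when $n$ is bounded. We may thus assume that
$n$ is large and $B\ge n^{2/3}$.

Put $\delta=\ell n-B+16$. We apply Proposition 3.1 with
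$$ b=\min\{\ell,\lfloor\sqrt\delta/4\rfloor\}, \qquad h=\lfloor h_*\rfloor, \qquad
h_*=\Big(\frac\delta{b(2b-1)}\Big)^{1/3}\ge2. $$
Then $y=bh\le(b\delta)^{1/3}\le\sqrt\delta$ and $\sigma\le by\le\delta$. Take $x=\lceil(\delta+h-\sigma)/y\rceil$. We have
$(x+b)h\le(\delta+2y)/b+y$, and this is at most $n$ when $b\ge2$. It is also at most $n$ when $b=1$, because then
$y\le\delta^{1/3}$, and either $\delta<64$, or $\ell=1$ and $\delta\le n-n^{2/3}+16$.

By Lemma 3.1 the pair $(A_0,B_0+(\ell-b)n)$ is attained. By (5) its second entry lies in $(B-16-y,B-16]$. Corollary 3.1
shows that $(A,B)$ is unbounded for $A\ge kn+O(n^{3/2})$. Here
$$ k\le\frac\delta{bh}+\Big(b-\frac12\Big)h^2+O(h)\le\frac32(2b-1)h_*^2+O(bh_*)
=\frac32(2b-1)^{1/3}\Big(\frac\delta b\Big)^{2/3}+O(\sqrt n). $$
If $b=\ell$, this is the second entry in (2) plus $O(\sqrt n)$. If $b<\ell$, then $b\ge\sqrt\delta/8$ and
$k=O(\sqrt n)$. The first item follows.

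For the second item we may assume that $n$ is large and $\ell\le\sqrt n$. Otherwise, by (22), the item is vacuous for large
$C_\varepsilon$. Suppose that ${\bf s}(rq)=(A,B)$ with $A\le n\kappa(B)$. Let ${\bf s}(q)=(a,b)$ and $k=a+b$.
Proposition 2.1 gives $k=O(n^{2/3})$. Lemma 2.1 then gives $b=O(\sqrt n)$ and $A\ge kn-O(n^{3/2})$. It remains to bound $k$
from below.

If $b<\ell$, then $k\ge a\ge B-(\ell-1)n\ge\kappa(B)$ by (4.2). If $b\ge\ell$, then (4.3) and Proposition 4.1 give
$$ n-\frac B\ell\le n-\frac Bb\le\frac{1+\varepsilon}{\sqrt{2b-1}}\Big(\frac{2k}3\Big)^{3/2}+K_\varepsilon k. \eqno (24) $$
Multiplying by $\sqrt{2\ell-1}$, we obtain
$$ \kappa(B)^{3/2}\le(1+\varepsilon)k^{3/2}+O_\varepsilon(k\sqrt\ell)\le(1+2\varepsilon)k^{3/2}+O_\varepsilon(\ell^{3/2}). $$
Hence $k\ge(1-2\varepsilon)\kappa(B)-O_\varepsilon(\sqrt n)$. We finish by replacing $\varepsilon$ with $\varepsilon/2$.
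\end{proof}

Theorem 6.1 already shows that the last exceptional pairs have $A+B$ asymptotic to $\frac32n^{5/3}$. The null syzygies in
Proposition 3.1, together with Proposition 4.2, reduce the error to $O(n)$.

\begin{theorem} There is a constant $C$ such that the following hold:
\begin{itemize}
\item If $A\ge n(\sqrt{6n}+4)$, then $(A,1)$ and $(1,A)$ are attained.
\item If $A,B\ge2$ and $A+B\ge\frac32n^{5/3}+Cn$, then $(A,B)$ is unbounded.
\item If $B=\lceil\frac32n^{2/3}+2n^{1/3}\rceil$ and $A\le\frac32n^{5/3}-Cn$, then $(A,B)$ is not attained.
\end{itemize}
Consequently $M(n)=\frac32n^{5/3}+O(n)$. \end{theorem}

\begin{proof} The first item is Lemma 3.1(iii), applied to $(n,1)$ with $\beta=0$. For the other two we may assume that $n$ is
large, since $M(n)$ is finite by [DL2]. Put $\mu=n^{1/3}$.

For the second item we may assume that $A\ge B$. If $B>n^{8/5}$, then $\kappa(B)\le2\sqrt n$ by (22), and $A>n^{8/5}$. If
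$n<B\le n^{8/5}$, then $\kappa(B)\le1.4\mu^2$, and $A\ge\frac32n^{5/3}-n^{8/5}$. Theorem 6.1 applies in both cases. Thus
let $B\le n$, so that $A\ge n(\frac32\mu^2+C-1)$. If $B\le\frac32\mu^2$, then (23) applies.

Suppose that $\frac32\mu^2<B\le n$. We use Proposition 3.1 with $b=1$, with $y=h$ equal to $\lfloor\mu\rfloor$ or
$\lfloor\mu\rfloor+20$, and with $x=\lceil(n-B)/y\rceil+2$. Then $(x+1)y\le n-B+4y\le n$. The function $n/y+y^2/2$ has its
minimum $\frac32\mu^2$ at $y=\mu$, so
$$ k=\frac{n-B}y+\frac{y^2+3y}2+O(1)=\frac32\mu^2-\frac{B-\frac32\mu^2}y+O(1). \eqno (25) $$
Put $\beta=B-1-B_0$ and $A_1=A_0-\beta$. By (5), $0\le\beta<3y$ and $xy-\beta>n-B$. Hence $(A_1-\alpha,B-1)$ is attained for
$0\le\alpha\le n-B$. Choose $\alpha$ to minimize the residue $u$ of $A_1-\alpha-A$ modulo $n$. Then $u<B$, and $u=0$ unless the
residue of $A_1-A$ exceeds $n-B$. By Corollary 3.1 it suffices to show, for one of the two choices of $y$, that
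$$ k+\sqrt{6u}\le\tfrac32\mu^2+O(1). \eqno (26) $$

If $B\ge16\mu^2$, take $y=\lfloor\mu\rfloor$. Then $(B-\frac32\mu^2)/y\ge3\sqrt B\ge\sqrt{6u}$, and (25) gives (26).
Suppose that $B<16\mu^2$. By (6), the two values of $A_1$ differ modulo $n$ by a number between $17\mu^2$ and $23\mu^2$. The two
residues of $A_1-A$ therefore cannot both exceed $n-B$. Thus $u=0$ for one choice of $y$, and again (26) holds.

For the third item, suppose that ${\bf s}(rq)=(A,B)$ with the given $B$ and with $A\le\frac32\mu^5$. Let ${\bf s}(q)=(a,b)$ and
$k=a+b$. Proposition 2.1 gives first $k=O(\mu^2)$, and then $k\le(A+B+k^2)/n\le\frac32\mu^2+O(\mu)$. Hence
$\tau=(2k/3)^{3/2}\le n+O(\mu^2)$.

If $b=0$, then $k\ge B$ by (4.2), and (4.1) gives
$$ A\ge Bn-\binom k2\ge\tfrac32\mu^5+2\mu^4-\tfrac98\mu^4-O(\mu^3), $$
a contradiction. Thus $b\ge1$, and the second inequality in (24) holds. With $\varepsilon=\frac1{10}$ it excludes $b\ge2$,
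and for $b=1$ it shows that $k\ge\mu^2$. By (4.2),
$$ \nu\ge n+k-1-B\ge\tau-O(k). $$
Proposition 4.2 now gives $\dim Y=O(n)$ and $n+k-B\le\tau+O(\mu)$. Write $k=\frac32\mu^2-\xi$. If $\xi>0$, then
$\tau\le n-\frac23\mu\xi$, and so $\frac23\mu\xi\le\xi+O(\mu)$. Thus $\xi$ is bounded above by an absolute constant. By (4.1),
$$ A\ge(k-1)n-\dim Y\ge\tfrac32n^{5/3}-O(n). $$
This proves the third item, and the formula for $M(n)$ follows. \end{proof}

We close by stating the result in terms of mappings.

\begin{corollary} There is a constant $C$ with the following properties. If $A,B\ge2$ and $A+B\ge\frac32n^{5/3}+Cn$, then
the rational mappings from $S^{2n-1}$ to $HQ(A,B)$ with image in no hyperplane have unbounded degrees. On the other hand,
for every large $n$ there are $A,B\ge2$ with $A+B\ge\frac32n^{5/3}-Cn$ such that every rational mapping from $S^{2n-1}$ to
$HQ(A,B)$ has its image in a hyperplane. \end{corollary}

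\section{Bibliography}

[AL] Al Helal, A. and Lebl, J., Hermitian rank in ideal powers, arXiv:2503.05976.
\medskip

[D] D'Angelo, J., Several Complex Variables and the Geometry of Real Hypersurfaces, CRC Press, Boca Raton, 1993.
\medskip

[DL1] D'Angelo, J. and Lebl, J., Complexity results for CR mappings between spheres, {\it Int. J. Math.} 20 (2009), 149-166.
\medskip

[DL2] D'Angelo, J. and Lebl, J., Hermitian symmetric polynomials and CR complexity, arXiv:1003.0126.
\medskip

[F] Forstneri\v c, F., Extending proper holomorphic mappings of positive codimension, {\it Invent. Math.} 95 (1989), 31-62.
\medskip

[GH] Grundmeier, D. and Halfpap, J., An application of Macaulay's estimate to CR geometry, arXiv:1304.0237.
\medskip

[GLV] Grundmeier, D., Lebl, J., and Vivas, L., Bounding the rank of Hermitian forms and rigidity for CR mappings of
hyperquadrics, arXiv:1110.4082.
\medskip

[GN] Gao, Y. and Ng, S.-C., On the rank of Hermitian polynomials and the SOS conjecture, arXiv:2112.11655.
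\medskip

[HJY] Huang, X., Ji, S., and Yin, W., Recent progress on two problems in several complex variables, in
{\it Proceedings of the ICCM 2007}, Vol. I, 563-575.
\medskip

[LP] Lebl, J. and Peters, H., Polynomials constant on a hyperplane and CR maps of hyperquadrics, arXiv:0910.2673.
\medskip

[S] de Seguins Pazzis, C., Local linear dependence seen through duality II, arXiv:1306.5722.
\medskip

[WYZ] Wang, Z., Yue, C., and Zhou, X., A proof of Ebenfelt's weak SOS conjecture, arXiv:2609.27665.
\medskip

[Z] Zak, F. L., Tangents and Secants of Algebraic Varieties, Translations of Mathematical Monographs 127,
Amer. Math. Soc., Providence, 1993.

\end{document}
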